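\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem~\ref{th:objects}}
\newtheorem*{thmB}{Theorem~\ref{th:main}}
\newtheorem*{thmC}{Corollary~\ref{co:tt}}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Coh}{\operatorname{\mathsf{Coh}}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
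\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}
\newcommand{\one}{\mathbf 1}

\def\mcG{\mathcal G}\def\mcU{\mathcal U}\def\mcV{\mathcal V}
\def\mcW{\mathcal W}\def\mcY{\mathcal Y}\def\mcZ{\mathcal Z}
\def\sfc{\mathsf c}\def\sfC{\mathsf C}\def\sfD{\mathsf D}\def\sfN{\mathsf N}
\def\sfS{\mathsf S}\def\sfT{\mathsf T}\def\sfU{\mathsf U}
\def\bbZ{\mathbb Z}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\fW{\mathfrak W}
\def\bsr{\boldsymbol r}\def\bst{\boldsymbol t}

\title[The local-global principle and scattered supports]{The local-global
principle for triangulated categories and scattered supports}
\author{Claude}
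\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local-global principle of Benson, Iyengar, and Krause is studied for a
triangulated category with an action of an arbitrary graded commutative ring. For
thick subcategories it always holds. For cohomological functors on a category with
a generator it holds if and only if the support is scattered in the Hochster dual
topology. The same criterion is proved for compactly generated categories, without
using a model, and for all rigidly-compactly generated tensor triangulated
categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine when a triangulated category with a
central ring action satisfies the local-global principle. This principle reduces
the classification of thick and localising subcategories to a problem at one prime
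ideal at a time.

Let $\sfT$ be an essentially small triangulated category on which a graded
commutative ring $R$ acts. For noetherian $R$, Benson, Iyengar, and Krause
\cite[Theorem~5.5]{BIK15} prove that each cohomological functor $F$ on $\sfT$
generates the same localising subcategory as its local cohomology functors:
\begin{equation}\label{eq:lg}
\Loc(F)=\Loc(\{\gam_\fp F\mid\fp\in\Spec R\}).
\end{equation}
They deduce that membership in a thick subcategory of $\sfT$ can be tested on local
Koszul objects \cite[Theorem~5.10]{BIK15}. The analogue of \eqref{eq:lg} for a
compactly generated category was proved for noetherian $R$ of finite Krull dimension
in \cite[Corollary~3.5]{BIK11}. Tensor versions for noetherian spectra are due to
Stevenson \cite{St13} and to Barthel, Heard, and B.~Sanders \cite{BHS}.

Work beyond the noetherian case has concentrated on tensor triangulated categories.
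Stevenson \cite{St14,St17} showed that the derived category of an absolutely flat
ring satisfies the principle exactly when the ring is semi-artinian. W.~Sanders
\cite[Theorem~7.18]{Sa} found that, given a model, it is sufficient for the Hochster
dual of the spectrum to be scattered. Zou \cite[Theorem~7.6]{Zou} proved a version
for weakly scattered spectra, and Bellumat \cite{Be} gave versions for a single
object. The closest result to ours is a recent theorem of Balchin, G\'omez, and
Stevenson \cite{BGS}: for the derived category of a commutative ring, scatteredness
is also necessary. Their proof uses base change to the absolutely flat approximation
of the ring. We prove necessity by a method that needs no base change, no tensor
product, and no model.

We now state the results; $R$ is an arbitrary graded commutative ring. The principle
for thick subcategories turns out to need no hypothesis, and its proof is short.

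\begin{thmA}
For a thick subcategory $\sfS\subseteq\sfT$ and $X\in\sfT$ the following are
equivalent:
\begin{enumerate}
\item $X\in\sfS$.
\item $X_\fp\in\Thick(\sfS_\fp)$ for every $\fp\in\Spec R$.
\item Every $\fp\in\Spec R$ contains a finitely generated ideal $\fa$ with
$\kos{X_\fp}\fa\in\Thick(\sfS_\fp)$.
\end{enumerate}
\end{thmA}

Accordingly, let $\supp_RX$ be the set of primes $\fp$ such that
$\kos{X_\fp}\fa\ne0$ for all finitely generated $\fa\subseteq\fp$. The support of a
subcategory is the union of the supports of its objects. We give $\Spec R$ the
\emph{Hochster dual topology}, in which the sets $\mcV(\fa)$ with $\fa$ finitely
generated form a basis of open sets. A space is \emph{scattered} if each non-empty
closed subset has an isolated point. The functors $\gam_\fp$ make sense for any $R$;
see \eqref{eq:gammap}. Our main result is the following, where
$H_X=\Hom_\sfT(-,X)$.

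\begin{thmB}[Local-global principle]
If $\supp_R\sfT$ is scattered, then \eqref{eq:lg} holds for every cohomological
functor $F$. For any $X\in\sfT$, it holds for $F=H_X$ if and only if $\supp_RX$ is
scattered.
\end{thmB}

So when $\sfT$ has a generator, the principle is equivalent to scatteredness of
$\supp_R\sfT$. It holds for all $R$-linear categories precisely when $\Spec R$ is
scattered, which identifies the weakest hypothesis on $R$ that can replace the
noetherian one. In the absence of a generator there is no criterion in terms of the
supports of objects; see Example~\ref{ex:generator}.

Theorem~\ref{th:big} gives the same results for compactly generated categories. In
particular, for noetherian $R$ the local-global principle of \cite{BIK11} always
holds. For tensor triangulated categories we obtain the converse of Zou's theorem,
and extend the theorem of Balchin, G\'omez, and Stevenson to all of them.

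\begin{thmC}
A rigidly-compactly generated tensor triangulated category satisfies the
local-to-global principle in the sense of \cite{Zou} if and only if the Hochster dual
of its Balmer spectrum is weakly scattered. When the spectrum is weakly noetherian,
the principle in the sense of \cite{BHS} holds if and only if this dual is scattered.
\end{thmC}

For sufficiency we adapt the argument of Neeman \cite[Lemma~2.10]{Ne} that is used in
\cite{BIK15}. For necessity we construct an injective functor which receives no
morphism from the local pieces, as Stevenson \cite{St14} does with injective modules
over absolutely flat rings. The difficulty is that Koszul objects are not functorial.
It is overcome by a form of Nakayama's lemma that is uniform in the number of
generators, Theorem~\ref{th:nakayama}.

The last section also contains a non-zero complex with empty support, which shows
that the detection property studied in \cite{Sa,Zou} can fail, and a negative answer
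to a question in \cite[\S8]{BIK15}.

\section{Cohomological functors}

This section collects what we need from \cite[\S\S2,3,5]{BIK15}. None of it uses a
noetherian hypothesis. Throughout, $R$ is a graded commutative ring and $\sfT$ an
essentially small $R$-linear triangulated category. Elements and ideals of $R$ are
homogeneous, and \emph{the letters $\fa,\fb$ always denote finitely generated
ideals}.

\subsection*{Localisation}
Let $\Mod\sfT$ be the Grothendieck category of additive functors from $\sfT^\op$ to
abelian groups and $\Coh\sfT$ its full subcategory of cohomological functors. We write
$F^*(X)$ for the $R$-module $\bigoplus_nF(\Si^{-n}X)$.

For a thick subcategory $\sfS$, one identifies $\Coh\sfS$ with the filtered colimits in
$\Coh\sfT$ of functors $H_X$ with $X\in\sfS$. There are exact endofunctors
$\gam_\sfS$ and $L_\sfS$ of $\Coh\sfT$ preserving filtered colimits, and a natural
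exact sequence
\begin{equation}\label{eq:loc}
\cdots\lto\Si^{-1}L_\sfS F\lto\gam_\sfS F\lto F\lto L_\sfS F\lto\Si\gam_\sfS F\lto\cdots
\end{equation}
in which $\gam_\sfS F$ lies in $\Coh\sfS$ and $L_\sfS F$ vanishes on $\sfS$. These two
properties determine the sequence, and $L_\sfS H_X=\Hom_{\sfT/\sfS}(-,X)$. The kernel
of $L_\sfS$ is $\Coh\sfS$, and the kernel of $\gam_\sfS$ consists of the functors
vanishing on $\sfS$. If $\sfS\subseteq\sfS'$, then
$\gam_{\sfS'}L_\sfS\cong L_\sfS\gam_{\sfS'}$. See \cite[2.10, 2.14, 2.16]{BIK15}.

A full subcategory of $\Coh\sfT$ is \emph{localising} if it is closed under
coproducts and $\Si^{\pm1}$, and contains the middle term of each exact sequence
$F'\to F\to F''$ whose outer terms it contains. It is then closed under subobjects,
quotients, and filtered colimits. The kernels of $\gam_\sfS$ and $L_\sfS$ are
examples. We write $\Loc(\sfN)$ for the localising subcategory generated by $\sfN$.
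An exact functor $P$ preserving coproducts maps $\Loc(\sfN)$ into $\Loc(P\sfN)$.

\subsection*{Ring actions}
For $\fp\in\Spec R$ there is a Verdier quotient $\sfT\to\sfT_\fp$, $X\mapsto X_\fp$,
with graded morphisms $\Hom^*_\sfT(X,Y)_\fp$. A specialisation closed set
$\mcV\subseteq\Spec R$ determines the thick subcategory
\[
\sfT_\mcV=\{X\in\sfT\mid X_\fp=0\text{ for all }\fp\notin\mcV\},
\]
and the associated functors are denoted $\gam_\mcV$ and $L_\mcV$. An $R$-module is
\emph{$\fa$-torsion} if each element of $\fa$ acts locally nilpotently on it. By
\cite[3.8, 3.10, 3.12]{BIK15} one has
\begin{gather}
L_{\mcV(r)}F\cong\colim(F\xra{r}\Si^{|r|}F\xra{r}\Si^{2|r|}F\xra{r}\cdots),
\label{eq:telescope}\\
\Coh\sfT_{\mcV(\fa)}=\{F\mid F^*(X)\text{ is $\fa$-torsion for all }X\in\sfT\},
\label{eq:torsion}\\
\gam_{\mcV(\fa)}\gam_{\mcV(\fb)}\cong\gam_{\mcV(\fa+\fb)}.\label{eq:composite}
\end{gather}

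\subsection*{Koszul objects}
The cone of $r\colon X\to\Si^{|r|}X$ is denoted $\kos Xr$. Iteration gives
$\kos X\bsr$ for a finite sequence $\bsr$, also written $\kos X\fa$ when $\bsr$
generates $\fa$. Each element of $\fa$ acts nilpotently on $\kos X\fa$, and by
\cite[Lemma~3.9]{BIK15}
\begin{equation}\label{eq:kos}
\Thick(\kos X\fa)=\Thick(X)\cap\sfT_{\mcV(\fa)}.
\end{equation}
Hence $\kos X\fa=0$ implies $\kos X\fb=0$ whenever $\mcV(\fb)\subseteq\mcV(\fa)$,
regardless of the choices made. This remark and the next lemma involve only
$\Thick(X)$, so they apply in large categories as well.

\begin{lemma}\label{le:kos}
Let $G$ be a cohomological functor on $\sfT$ or on $\sfT^\op$. If $G^*(X)$ is
$\fa$-torsion and $G^*(\kos X\fa)=0$, then $G^*(X)=0$.
\end{lemma}

\begin{proof}
For $r\in\fa$, the module $G^*(\kos Xr)$ is an extension of shifts of the kernel and
the cokernel of $r$ on $G^*(X)$. So it is $\fa$-torsion, and it is non-zero if
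$G^*(X)$ is. Now iterate.
\end{proof}

\section{Support}

In this section we define supports, prove the principle for thick subcategories, and
fix the topological terminology.

\subsection*{The support of an object}
In the spirit of \cite{Sa,Zou}, set
\[
\supp_RX=\{\fp\in\Spec R\mid\kos{X_\fp}\fa\ne0\text{ for all }\fa\subseteq\fp\}.
\]
For noetherian $R$ it suffices to test $\fa=\fp$, so this is the support of
\cite{BIK15}.

\begin{lemma}\label{le:supp}
Let $X\in\sfT$ and $\fp\in\Spec R$.
\begin{enumerate}
\item The objects whose support does not contain $\fp$ form a thick subcategory.
\item $\supp_R(\kos X\fa)=\mcV(\fa)\cap\supp_RX$.
\item For specialisation closed $\mcV$, one has $X\in\sfT_\mcV$ if and only if
$\supp_RX\subseteq\mcV$. In particular, $X=0$ if and only if $\supp_RX=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{le:kos} and \eqref{eq:kos}, one has $\kos{X_\fp}\fa=0$ exactly when
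$\Hom^*_{\sfT_\fp}(C,X_\fp)=0$ for all $C\in(\sfT_\fp)_{\mcV(\fa)}$. This condition
defines a thick subcategory. Take the directed union over $\fa\subseteq\fp$.

(2) If $\fa\not\subseteq\fp$, then $(\kos X\fa)_\fp=0$. Otherwise the ideals $\fa+\fb$
with $\fb\subseteq\fp$ are cofinal among the finitely generated ideals in $\fp$.

(3) Let $I$ be the kernel of $R\to\End^*_\sfT(X)$. Then $X_\fp\ne0$ if and only if
$I\subseteq\fp$, so $\supp_RX\subseteq\mcV(I)$. If $\fq$ is minimal over $I$, then
$X_\fq\neq0$ and each element of $\fq$ acts nilpotently on it, so $\fq\in\supp_RX$ by
Lemma~\ref{le:kos}. Thus $\mcV(I)$ is the specialisation closure of $\supp_RX$.
\end{proof}

\begin{theorem}\label{th:objects}
For a thick subcategory $\sfS\subseteq\sfT$ and $X\in\sfT$ the following are
equivalent:
\begin{enumerate}
\item $X\in\sfS$.
\item $X_\fp\in\Thick(\sfS_\fp)$ for every $\fp\in\Spec R$.
\item Every $\fp\in\Spec R$ contains a finitely generated ideal $\fa$ with
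$\kos{X_\fp}\fa\in\Thick(\sfS_\fp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (3) $\Rightarrow$ (1) needs an argument. If $X\notin\sfS$, then by
Lemma~\ref{le:supp} there is a prime $\fp$ in the support of the image of $X$ in
$\sfT/\sfS$. The $R$-linear exact functor $\sfT_\fp\to(\sfT/\sfS)_\fp$ annihilates
$\Thick(\sfS_\fp)$, but none of the objects $\kos{X_\fp}\fa$ with $\fa\subseteq\fp$.
\end{proof}

\subsection*{Scattered spaces}
\emph{From now on, topological terms refer to the Hochster dual topology.} An open
subset of $\Spec R$ is the directed union of the sets $\mcV(\fa)$ that it contains.
For any ideal $I$ the set $\mcV(I)$ is quasi-compact, because it is compact in the
finer constructible topology \cite{Ho}. The closure of a point $\fp$ is the
complement of the open set
\[
\mcU(\fp)=\{\fq\in\Spec R\mid\fq\not\subseteq\fp\}.
\]

Let $\mcY$ be a space. It is \emph{scattered} if each non-empty closed subset $\mcZ$
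has an isolated point. Then every non-empty subset has one, and every point of $\mcY$
is locally closed. For noetherian $R$ the space $\Spec R$ is scattered, since a
maximal element of a subset is isolated in it. The space $\mcY$ is \emph{weakly
scattered} if each such $\mcZ$ has a non-empty relatively open subset contained in the
closure of a point of $\mcZ$.

Given a family of sets $\fW$, we call $\mcY$ \emph{$\fW$-scattered} if each non-empty
closed subset has a non-empty relatively open subset contained in a member of $\fW$.

\begin{lemma}\label{le:top}
A space $\mcY$ is weakly scattered if and only if it is $\fW$-scattered for every
cover $\fW$ of $\mcY$ by locally closed subsets.
\end{lemma}

\begin{proof}
Suppose that $\mcU\ne\varnothing$ is open in a closed set $\mcZ$ and lies in the
closure of $z\in\mcZ$. Then $z\in\mcU$, and any locally closed set containing $z$
contains a neighbourhood of $z$ in $\mcU$. This gives one implication. For the other,
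given $\mcZ$, cover $\mcY$ by $\mcY\setminus\mcZ$ and the closures of the points of
$\mcZ$.
\end{proof}

We will also use that a locally closed set with empty interior is nowhere dense; this
holds because it is open and dense in its closure.

\section{Cohomological localisation}

Here we attach functors to locally closed sets and to points, and compare them.

\subsection*{Open sets}

\begin{lemma}\label{le:open}
Let $\mcU,\mcV\subseteq\Spec R$ be open and $F\in\Coh\sfT$.
\begin{enumerate}
\item If $\mcU$ is a directed union of open sets $\mcU_i$, then
$\gam_\mcU F\cong\colim\gam_{\mcU_i}F$.
\item $\gam_\mcU F$ and $L_\mcU F$ lie in $\Loc(F)$.
\item If $F$ vanishes on $\sfT_\mcU$ and on $\sfT_\mcV$, then it vanishes on
$\sfT_{\mcU\cup\mcV}$.
\item Let $F\in\Coh\sfT_\mcU$ and $C\in\sfT$. If $F^*(\kos C\fa)=0$ whenever
$\mcV(\fa)\subseteq\mcU$, then $F^*(C)=0$.
\end{enumerate}
\end{lemma}

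\begin{proof}
(1) The sets $\{\fp\mid X_\fp\ne0\}$ are of the form $\mcV(I)$, hence quasi-compact.
So $\sfT_\mcU=\bigcup_i\sfT_{\mcU_i}$, and the colimit of the sequences
\eqref{eq:loc} for the $\mcU_i$ has the two properties that determine the sequence
for $\mcU$.

(2) By \eqref{eq:loc} the two assertions are equivalent. They follow from
\eqref{eq:telescope} for $\mcV(r)$, then from \eqref{eq:composite} for $\mcV(\fa)$,
and from (1) in general.

(3) Let $X\in\sfT_{\mcU\cup\mcV}$. If $\fp\notin\mcU\cup\mcV$, then $X_\fp=0$.
Otherwise $\kos X\fa$ lies in $\sfT_\mcU$ or in $\sfT_\mcV$ for some
$\fa\subseteq\fp$. Theorem~\ref{th:objects} gives
$X\in\Thick(\sfT_\mcU\cup\sfT_\mcV)$.

(4) For $\mcV(\fa)\subseteq\mcU$ one has
$(\gam_{\mcV(\fa)}F)^*(\kos C\fa)\cong F^*(\kos C\fa)=0$, so
$(\gam_{\mcV(\fa)}F)^*(C)=0$ by Lemma~\ref{le:kos}. By (1), the colimit of these
modules is $F^*(C)$.
\end{proof}

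By (2), the functors $\gam_\mcU$ and $L_\mcU$ preserve the property of lying in
$\Coh\sfS$, and that of vanishing on $\sfS$, for any thick subcategory $\sfS$. This is
used freely below.

\subsection*{Locally closed sets}
For each locally closed set $\mcW\subseteq\Spec R$ choose open sets with
$\mcW=\mcU\setminus\mcU'$, and put $\gam_\mcW=\gam_\mcU L_{\mcU'}$. The next lemma
shows in particular that $\Loc(\gam_\mcW F)$ does not depend on the choice.

\begin{lemma}\label{le:monotone}
Let $\sfS\subseteq\sfT$ be thick and $F\in\Coh\sfS$. If $\mcW,\mcW'$ are locally
closed and $\mcW'\cap\supp_R\sfS\subseteq\mcW$, then
$\gam_{\mcW'}F\cong\gam_{\mcW'}\gam_\mcW F$. Hence
$\gam_{\mcW'}F\in\Loc(\gam_\mcW F)$.
\end{lemma}

\begin{proof}
Write $\mcW=\mcU\setminus\mcU'$ and $\mcW'=\mcV\setminus\mcV'$. By \eqref{eq:loc} it
suffices to prove
\begin{equation}\label{eq:vanish1}
\gam_{\mcW'}L_\mcU G=0=\gam_{\mcW'}\gam_{\mcU'}G\qquad\text{for all }G\in\Coh\sfS.
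\end{equation}
Both functors lie in $\Coh\sfS$, so we need only show that they vanish on $\sfS$. Both
lie in $\Coh\sfT_\mcV$, so by Lemma~\ref{le:open}(4) it is enough to evaluate at
$C\in\sfS\cap\sfT_\mcV$. For such an object $\supp_RC\subseteq\mcV'\cup\mcW$.

The first functor vanishes on $\sfT_{\mcV'}$ and on $\sfT_\mcU$, hence at $C$ by
Lemma~\ref{le:open}(3). The second lies in $\Coh\sfT_{\mcU'}$ and vanishes on
$\sfT_{\mcV'}$. Since $\mcU'\cap\supp_RC\subseteq\mcV'$, it vanishes at $C$ by
Lemma~\ref{le:open}(4).
\end{proof}

\subsection*{Points}
For a prime $\fp$ put $F_\fp=L_{\mcU(\fp)}F$; thus $(H_X)_\fp=\Hom_{\sfT_\fp}(-,X_\fp)$.
The set $\mcU^+(\fp)=\mcU(\fp)\cup\{\fp\}$ is specialisation closed, though it need not
be open. Define
\begin{equation}\label{eq:gammap}
\gam_\fp F=\gam_{\mcU^+(\fp)}(F_\fp)\cong(\gam_{\mcU^+(\fp)}F)_\fp.
\end{equation}
For noetherian $R$ this is the functor of \cite{BIK15}, by Corollary~4.6 there. In
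general $\gam_\fp F$ is a filtered colimit of functors $(H_C)_\fp$ such that each
element of $\fp$ acts nilpotently on $C_\fp$. So elements of $\fp$ act locally
nilpotently on its values, and elements outside $\fp$ act invertibly.

\begin{lemma}\label{le:point}
Let $\sfS\subseteq\sfT$ be thick, $\mcY=\supp_R\sfS$, and $F\in\Coh\sfS$.
\begin{enumerate}
\item If $\fp\notin\mcY$, then $\gam_\fp F=0$.
\item If $\fp$ is a locally closed point of $\mcY$, then there is a set
$\mcW=\mcV(\fa)\setminus\mcU(\fp)$ with $\mcW\cap\mcY=\{\fp\}$, and
$\gam_\fp F\cong\gam_\mcW F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $F=H_X$ with $X\in\sfS$. Then $\kos{X_\fp}\fa=0$ for some
$\fa\subseteq\fp$, and Lemma~\ref{le:kos} gives $\Hom^*_{\sfT_\fp}(C_\fp,X_\fp)=0$ for
all $C\in\sfT_{\mcU^+(\fp)}$.

(2) The set $\mcW$ exists because $\{\fp\}$ is open in its closure in $\mcY$. By
\eqref{eq:loc} it suffices to prove
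\begin{equation}\label{eq:vanish2}
L_{\mcU^+(\fp)}\gam_{\mcV(\fa)}F_\fp=0=\gam_{\mcU^+(\fp)}L_{\mcV(\fa)}F_\fp.
\end{equation}
By \eqref{eq:torsion}, applied to $\sfS$, the functor $\gam_{\mcV(\fa)}F_\fp$ lies in
$\Coh\sfS_{\mcV(\fa)}$, and $\sfS_{\mcV(\fa)}\subseteq\sfT_{\mcU^+(\fp)}$. This gives
the first equality. The second follows from Lemma~\ref{le:open}(3), since
$\mcU^+(\fp)\subseteq\mcU(\fp)\cup\mcV(\fa)$.
\end{proof}

\section{A uniform Nakayama lemma}

A Koszul object on $X$ comes with a morphism to a suspension of $X$, which may vanish
even when the Koszul object does not. In this section we show that this is prevented
by raising the generators to suitable powers. What matters later is that the power of
the $i$th generator depends only on $i$.

Morphisms are here homogeneous elements of $\Hom^*_\sfT$, and suspensions and signs
are suppressed. So for $r\in R$ there is an exact triangle
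\[
X\xra{\ r\ }X\xra{\ \phi\ }\kos Xr\xra{\ \delta\ }X.
\]
For $\bsr=(r_1,\dots,r_n)$ let $\delta_{\bsr}\colon\kos X\bsr\to X$ be the composite
of the $n$ morphisms $\delta$. Set
\[
e_i=2^{i(i+1)}\qquad\text{and}\qquad\bsr^e=(r_1^{e_1},\dots,r_n^{e_n}).
\]

\begin{theorem}\label{th:nakayama}
If $\kos X\bsr\ne0$, then $\delta_{\bsr^e}\colon\kos X{\bsr^e}\to X$ is non-zero.
\end{theorem}

\begin{remark}
The exponents cannot be omitted. In the triangulated category of finitely generated
free $\bbZ/4$-modules of Muro, Schwede, and Strickland \cite{MSS}, the object
$X=\bbZ/4$ has $\kos X2=X$ and $\delta=2$. Thus $\kos X{(2,2)}\ne0$, while
$\delta_{(2,2)}=0$.
\end{remark}

\subsection*{Annihilator ideals}
Let $J(r)$ be the class of morphisms $f$ with $rf=0$. It is closed under composition
with arbitrary morphisms on either side, and it contains $\phi$ and $\delta$. A
morphism in $J(r)$ factors through the morphism $\phi$ of its source, and through the
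morphism $\delta$ of its target. The product of classes of morphisms means the class
of composites, and we set
\[
J(\bsr)=J(r_1)J(r_2)\cdots J(r_n).
\]
The empty product is the class of all morphisms. Then $\delta_{\bsr}\in J(\bsr)$, and
by induction each morphism in $J(\bsr)$ ending at $X$ factors through $\delta_{\bsr}$.
Therefore
\begin{equation}\label{eq:delta}
\delta_{\bsr}=0\quad\iff\quad\id_XJ(\bsr)=0.
\end{equation}

\begin{lemma}\label{le:ideals}
For elements $r,s,t_1,\dots,t_m$ of $R$ the following hold.
\begin{enumerate}
\item $J(r)J(s)\subseteq J(s^4)J(r)J(s)$.
\item $J(s)J(r)\subseteq J(r)J(s^4)$.
\item $J(t_1,\dots,t_m)\subseteq Q_mQ_m$, where
$Q_m=J(t_1^{4},t_2^{4^2},\dots,t_m^{4^m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any object $A$, the long exact sequences show that $s^2$ annihilates $\kos As$,
and then that $s^4$ annihilates $\kos A{(s,r)}$.

(1) A morphism in $J(r)J(s)$ starting at $A$ is the composite
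$A\to\kos As\to\kos A{(s,r)}$ followed by some morphism, and the latter lies in
$J(s^4)$.

(2) A morphism in $J(s)J(r)$ ending at $A$ has the form $\delta_{(s,r)}g$. Here
$\delta_{(s,r)}\in J(r)$ and $g\in J(s^4)$.

(3) The case $m=0$ is trivial, and for $m=1$ we factor through $\phi$ to get
$J(t_1)\subseteq J(t_1^2)J(t_1)$. Let $m\ge2$. Applying (1) once for each of the $m-1$
factors of $Q_{m-1}$, from right to left, and absorbing the superfluous factors into
their neighbours, gives
\[
Q_{m-1}J(t_m)\subseteq J(t_m^{4^{m-1}})Q_{m-1}J(t_m).
\]
By induction, $J(t_1,\dots,t_m)\subseteq Q_{m-1}Q_{m-1}J(t_m)\subseteq Q_mQ_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nakayama}]
We show by induction on $n$, for all $X$, that $\id_XJ(\bsr^e)=0$ implies
$\kos X\bsr=0$; this suffices by \eqref{eq:delta}. The case $n=0$ is trivial. For
$n\ge1$ set
\[
r=r_1^{e_1},\qquad K=\kos Xr,\qquad t_i=r_{i+1}^{e_i},\qquad s_i=t_i^{4^i}
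\qquad(1\le i<n),
\]
and put $Q=J(s_1,\dots,s_{n-1})$ and $P=J(s_1^4,\dots,s_{n-1}^4)$. Since
$e_{i+1}=4^{i+1}e_i$, the hypothesis reads $\id_XJ(r)P=0$. Consider
$X\xra{\phi}K\xra{\delta}X$. We claim that
\[
\delta Q=0\qquad\text{and}\qquad\phi Q=0.
\]
The first equality holds since $\delta\in J(r)$ and $Q\subseteq P$. For the second, let
$f\colon A\to X$ be in $Q$. Lemma~\ref{le:ideals}(2) gives $QJ(r)\subseteq J(r)P$, so
the composite of $f$ with $\kos Ar\to A$ is zero. Thus $f$ is divisible by $r$, and
$\phi f=0$.

Now let $f,g\in Q$ be composable, with $f$ ending at $K$. As $\delta f=0$, we can write
$f=\phi f'$. Then $f'g\in Q$, so $fg=\phi f'g=0$. This proves $\id_KQQ=0$, and
Lemma~\ref{le:ideals}(3) yields $\id_KJ(t_1,\dots,t_{n-1})=0$. By induction
$\kos K{(r_2,\dots,r_n)}=0$, and so $\kos X\bsr=0$ by \eqref{eq:kos}.
\end{proof}

\section{The local-global principle}

We begin with a method for showing that a functor does not belong to a localising
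subcategory. The principle is then established for a family of locally closed sets,
and finally for points.

\subsection*{An obstruction}

\begin{lemma}\label{le:obstruction}
Let $F\in\Coh\sfT$ and $\sfN\subseteq\Coh\sfT$. Let $\mcG$ be a non-empty class of
non-zero elements of the groups $F(C)$, $C\in\sfT$. Suppose that for each
$x\in\mcG\cap F(C)$ and $N\in\sfN$ there is a morphism $g\colon C'\to C$ with
$F(g)x\in\mcG$ and $N^*(C')=0$. Then $F\notin\Loc(\sfN)$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a subfunctor $M\subseteq F$ in $\Mod\sfT$ maximal among those
containing no element of $\mcG$. Let $E$ be an injective envelope of $F/M$. As $\mcG$
is non-empty, $\Hom(F,E)\ne0$.

Suppose there is a non-zero morphism $\Si^iN\to E$ with $N\in\sfN$. Its image meets
$F/M$ in a non-zero subfunctor $M'/M$. By maximality $M'$ contains some $x\in\mcG$.
Choose $g\colon C'\to C$ for $x$ and $N$. Since $M'/M$ is a subquotient of $\Si^iN$, it
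vanishes at $C'$. Then $F(g)x\in M'(C')=M(C')$, contrary to the choice of $M$.

As $E$ is injective, the functors $G\in\Coh\sfT$ with $\Hom(\Si^iG,E)=0$ for all $i$
form a localising subcategory. It contains $\sfN$ but not $F$.
\end{proof}

\begin{proposition}\label{pr:obstruction}
Let $X\in\sfT$, and let $\mcV$ be a specialisation closed set such that
$\mcZ=(\supp_RX)\setminus\mcV$ is non-empty. Let $\sfN\subseteq\Coh\sfT$. Suppose that
for each $N\in\sfN$ there is a nowhere dense subset $\mcZ_N$ of $\mcZ$ such that
\[
(L_\mcV N)^*(C)=0\quad\text{for all $C\in\Thick(X)$ with }
\mcZ_N\cap\supp_RC=\varnothing.
\]
Then $H_X\notin\Loc(\sfN)$.
\end{proposition}

\begin{proof}
It suffices to show that $F=L_\mcV H_X=\Hom_{\sfT/\sfT_\mcV}(-,X)$ is not in
$\Loc(L_\mcV\sfN)$. Let $\mcG$ consist of the images in $\sfT/\sfT_\mcV$ of the
morphisms $\delta_{\bsr^e}\colon\kos X{\bsr^e}\to X$, with source suspended so that the
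degree is zero, where $\bsr$ runs through the finite sequences with
$\mcV(\bsr)\cap\mcZ\ne\varnothing$. The empty sequence is one of these. For each such
$\bsr$ we have $\kos X\bsr\notin\sfT_\mcV$ by Lemma~\ref{le:supp}. So the elements of
$\mcG$ are non-zero, by Theorem~\ref{th:nakayama} applied to $\sfT/\sfT_\mcV$.

Fix such a sequence $\bsr$ and $N\in\sfN$. As $\mcZ_N$ is nowhere dense, we can append
elements to $\bsr$ to obtain a sequence $\bst$ for which $\mcV(\bst)\cap\mcZ$ is
non-empty and disjoint from $\mcZ_N$. Then $(L_\mcV N)^*(\kos X{\bst^e})=0$. Moreover
$\bsr^e$ is an initial segment of $\bst^e$, so $\delta_{\bst^e}$ factors through
$\delta_{\bsr^e}$. Now apply Lemma~\ref{le:obstruction}.
\end{proof}

\subsection*{Families of locally closed sets}
The idea of formulating the principle for a family of locally closed sets is taken
from \cite[\S7]{Zou}.

\begin{theorem}\label{th:family}
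Let $\fW$ be a family of locally closed subsets of $\Spec R$.
\begin{enumerate}
\item If $\sfS\subseteq\sfT$ is thick and $\supp_R\sfS$ is $\fW$-scattered, then each
$F\in\Coh\sfS$ satisfies
\begin{equation}\label{eq:lgW}
\Loc(F)=\Loc(\{\gam_\mcW F\mid\mcW\in\fW\}).
\end{equation}
\item For $X\in\sfT$, the equality \eqref{eq:lgW} holds for $F=H_X$ if and only if
$\supp_RX$ is $\fW$-scattered.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\sfC$ be the right hand side of \eqref{eq:lgW} and $\mcY=\supp_R\sfS$.
Lemma~\ref{le:open}(2) gives $\sfC\subseteq\Loc(F)$. By Lemma~\ref{le:open}(1) and
Zorn's lemma there is a maximal open set $\mcU$ with $\gam_\mcU F\in\sfC$. If
$\mcY\not\subseteq\mcU$, the hypothesis provides an open set $\mcV\supseteq\mcU$ and
$\mcW\in\fW$ with $\varnothing\ne(\mcV\setminus\mcU)\cap\mcY\subseteq\mcW$. Applying
$\gam_\mcV$ to \eqref{eq:loc} gives an exact sequence
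\[
\gam_\mcU F\lto\gam_\mcV F\lto\gam_\mcV L_\mcU F,
\]
whose last term lies in $\sfC$ by Lemma~\ref{le:monotone}. So $\gam_\mcV F\in\sfC$,
against the choice of $\mcU$. Hence $\sfS\subseteq\sfT_\mcU$ and
$F\cong\gam_\mcU F\in\sfC$.

(2) One direction is (1) for $\sfS=\Thick(X)$, whose support is $\supp_RX$. Suppose
that $\supp_RX$ is not $\fW$-scattered. Then there is an open set $\mcV$ such that
$\mcZ=(\supp_RX)\setminus\mcV$ is non-empty and each $\mcW\cap\mcZ$ has empty interior
in $\mcZ$, and so is nowhere dense. For $\mcW=\mcU\setminus\mcU'$ in $\fW$ put
$N=\gam_\mcW H_X$ and $\mcZ_N=\mcW\cap\mcZ$. The functor $L_\mcV N$ lies in
$\Coh\sfT_\mcU$, and it vanishes on $\sfT_{\mcU'\cup\mcV}$ by Lemma~\ref{le:open}(3).
If $C\in\Thick(X)$ has support disjoint from $\mcZ_N$, then
$\mcU\cap\supp_RC\subseteq\mcU'\cup\mcV$, so $(L_\mcV N)^*(C)=0$ by
Lemma~\ref{le:open}(4). Proposition~\ref{pr:obstruction} shows that \eqref{eq:lgW}
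fails.
\end{proof}

\begin{corollary}
Suppose $\sfT=\Thick(X)$. Then \eqref{eq:lgW} holds for all $F\in\Coh\sfT$ and all
families $\fW$ of locally closed sets covering $\supp_R\sfT$ if and only if
$\supp_R\sfT$ is weakly scattered.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{th:family} with Lemma~\ref{le:top}.
\end{proof}

\subsection*{The principle at prime ideals}
In the next result the points of $\supp_RX$ are not assumed to be locally closed.

\begin{theorem}[Local-global principle]\label{th:main}
\leavevmode
\begin{enumerate}
\item If $\sfS\subseteq\sfT$ is thick and $\supp_R\sfS$ is scattered, then
\eqref{eq:lg} holds for every $F\in\Coh\sfS$.
\item For $X\in\sfT$, the equality \eqref{eq:lg} holds for $F=H_X$ if and only if
$\supp_RX$ is scattered.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each point of $\supp_R\sfS$ is locally closed in it. Let $\fW$ consist of the sets
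given by Lemma~\ref{le:point}(2). Then $\supp_R\sfS$ is $\fW$-scattered, and
Lemma~\ref{le:point} identifies \eqref{eq:lg} with \eqref{eq:lgW}.

(2) One direction follows from (1). Suppose that $\mcY=\supp_RX$ is not scattered. We
first find a specialisation closed set $\mcV$ such that $\mcZ=\mcY\setminus\mcV$ is
non-empty and each of its points is nowhere dense in $\mcZ$.

If all points of $\mcY$ are locally closed, take an open set $\mcV$ such that $\mcZ$ is
non-empty and has no isolated point. Otherwise let $\fp\in\mcY$ be a point that is not
locally closed, and take $\mcV=\mcU^+(\fp)$. Then
$\mcZ=\{\fq\in\mcY\mid\fq\subsetneq\fp\}$, and $\mcV(\fa)$ meets $\mcZ$ if and only if
$\fa\subseteq\fp$. Given such an $\fa$ and $\fq\in\mcZ$, choose $r\in\fp\setminus\fq$.
Then $\mcV(\fa+(r))$ still meets $\mcZ$ and avoids $\fq$. So $\fq$ is nowhere dense.

For each prime $\fq$ put $N=\gam_\fq H_X$ and $\mcZ_N=\{\fq\}\cap\mcZ$. To apply
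Proposition~\ref{pr:obstruction} it remains to show that $(L_\mcV N)^*(C)=0$ if
$\fq\in\mcV$ or $\fq\notin\supp_RC$.

Suppose $\fq\in\mcV$. If $\fq\in\mcV(\fa)\subseteq\mcV$ for some $\fa$, then
$N\in\Coh\sfT_\mcV$ by \eqref{eq:torsion}. The only other possibility is
$\mcV=\mcU^+(\fq)$, and then $N\in\Coh\sfT_\mcV$ by definition. In both cases
$L_\mcV N=0$.

Suppose $\fq\notin\supp_RC$. Then for some $\fa\subseteq\fq$ the object $\kos C\fa$ is
annihilated by an element $s\notin\fq$. The functor $L_\mcV$ is $R$-linear, so $s$ acts
invertibly on $L_\mcV N$, and therefore $(L_\mcV N)^*(\kos C\fa)=0$. For $r\in\fa$,
\eqref{eq:telescope} gives $L_{\mcV(r)}L_\mcV N\cong L_\mcV L_{\mcV(r)}N=0$. Thus
$(L_\mcV N)^*(C)$ is $\fa$-torsion, and it vanishes by Lemma~\ref{le:kos}.
\end{proof}

\begin{corollary}\label{co:rings}
The equality \eqref{eq:lg} holds for all essentially small $R$-linear triangulated
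categories $\sfT$ and all $F\in\Coh\sfT$ if and only if $\Spec R$ is scattered.
\end{corollary}

\begin{proof}
Subspaces of scattered spaces are scattered, so it suffices to exhibit an object with
support $\Spec R$. View $R$ as a differential graded ring with zero differential, and
let $\sfT=\Thick(R)$ in its derived category. Extension of scalars to
$k(\fp)=R_\fp/\fp R_\fp$ factors through $\sfT_\fp$. For $\fa\subseteq\fp$ it takes
$\kos R\fa$ to a non-zero sum of suspensions of $k(\fp)$. Hence $\fp\in\supp_RR$.
\end{proof}

\section{Compactly generated triangulated categories}

Let $\sfD$ be a compactly generated $R$-linear triangulated category and
$\sfT=\sfD^\sfc$. In this section we transfer the preceding results to $\sfD$. For
$X\in\sfD$ set $H_X=\Hom_\sfD(-,X)|_\sfT$. The functor $X\mapsto H_X$ detects zero
objects, and the preimage of a localising subcategory of $\Coh\sfT$ is a localising
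subcategory of $\sfD$.

\subsection*{Cohomological localisation}
For specialisation closed $\mcV$, let
$\bar\gam_\mcV X\to X\to\bar L_\mcV X\to$ be the Bousfield localisation triangle for
$\Loc(\sfT_\mcV)\subseteq\sfD$. The uniqueness of \eqref{eq:loc} gives
\begin{equation}\label{eq:compare}
H_{\bar\gam_\mcV X}\cong\gam_\mcV H_X\qquad\text{and}\qquad
H_{\bar L_\mcV X}\cong L_\mcV H_X,
\end{equation}
as in \cite[Proposition~8.2]{BIK15}. Define $\bar\gam_\mcW$ and $\bar\gam_\fp$ by the
same formulas as before. For noetherian $R$ one recovers the functors of \cite{BIK08},
by Theorems~6.2 and 6.4 there.

The following lemma takes the place of filtered colimits, which are not available in
$\sfD$.

\begin{lemma}\label{le:big}
Let $\sfC\subseteq\sfD$ be a localising subcategory generated by a set of objects,
$\mcU$ an open set, and $X\in\sfD$. Then $\bar\gam_\mcU X\in\sfC$ if and only if
$\kos X\fa\in\sfC$ whenever $\mcV(\fa)\subseteq\mcU$. Consequently:
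\begin{enumerate}
\item If $\mcU$ is a directed union of open sets $\mcU_i$, then
$\bar\gam_\mcU X\in\Loc(\{\bar\gam_{\mcU_i}X\}_i)$.
\item $\bar\gam_\mcU X$ and $\bar L_\mcU X$ lie in $\Loc(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $\sfD/\sfC$ is $R$-linear, has small morphism sets, and the quotient
functor $q$ preserves coproducts \cite[\S7.2]{Kr}. Call an object $Y$ of $\sfD$ or of
$\sfD/\sfC$ \emph{local} if $\kos Y\fa=0$ whenever $\mcV(\fa)\subseteq\mcU$. We have to
show that $q\bar\gam_\mcU X=0$ if and only if $qX$ is local.

The object $\bar L_\mcU X$ is local. Indeed, for $\mcV(\fa)\subseteq\mcU$ the functor
$\Hom^*_\sfD(-,\kos{\bar L_\mcU X}\fa)$ has $\fa$-torsion values and vanishes on
$\sfT_\mcU$, so it vanishes on $\sfT$ by Lemma~\ref{le:kos}. Hence $q\bar L_\mcU X$ is
local, and this gives one implication.

Let $\sfU=\Loc(q\sfT_\mcU)$. Each $C\in\sfT_\mcU$ lies in $\sfT_{\mcV(\fa)}$ for some
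$\mcV(\fa)\subseteq\mcU$. So Lemma~\ref{le:kos}, applied to $\Hom(qC,-)$, shows that
the local objects of $\sfD/\sfC$ lie in $\sfU^\perp$. If $qX$ is local, then
$q\bar\gam_\mcU X$ lies in both $\sfU$ and $\sfU^\perp$, and is therefore zero.

Now (1) follows because $\mcV(\fa)$ is quasi-compact, and (2) is the case
$\sfC=\Loc(X)$.
\end{proof}

\subsection*{The local-global principle}

\begin{theorem}\label{th:big}
If $\supp_R\sfD^\sfc$ is scattered, then every $X\in\sfD$ satisfies
\[
\Loc(X)=\Loc(\{\bar\gam_\fp X\mid\fp\in\Spec R\}).
\]
For compact $X$, this equality holds if and only if $\supp_RX$ is scattered. Given a
family $\fW$ of locally closed sets, the same statements hold for the objects
$\bar\gam_\mcW X$, $\mcW\in\fW$, with `scattered' replaced by `$\fW$-scattered'.
\end{theorem}

\begin{proof}
If a compact object $X$ lies in the localising subcategory generated by the
$\bar\gam_\fp X$, then $H_X$ lies in the one generated by the $\gam_\fp H_X$, by
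\eqref{eq:compare}. The proof of Theorem~\ref{th:main}(2) excludes this unless
$\supp_RX$ is scattered. For $\fW$, use the proof of Theorem~\ref{th:family}(2).

For sufficiency let $\sfS=\sfT$, or $\sfS=\Thick(X)$ when $X$ is compact, so that
$H_X\in\Coh\sfS$. By \eqref{eq:compare}, the vanishing statements \eqref{eq:vanish1},
\eqref{eq:vanish2}, and Lemma~\ref{le:point}(1) hold in $\sfD$ for objects whose image
lies in $\Coh\sfS$. The localisation triangles then give the isomorphisms of
Lemmas~\ref{le:monotone} and \ref{le:point} for $X$. The proofs of
Theorems~\ref{th:family}(1) and \ref{th:main}(1) use only these isomorphisms and parts
(1) and (2) of Lemma~\ref{le:open}. They apply to $X$, with the latter replaced by
parts (1) and (2) of Lemma~\ref{le:big}.
\end{proof}

\begin{corollary}
If $R$ is noetherian, then every compactly generated $R$-linear triangulated category
satisfies the local-global principle of \cite[\S3]{BIK11}. \qed
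\end{corollary}

\section{Tensor triangulated categories}

Let $(\sfD,\otimes,\one)$ be a rigidly-compactly generated tensor triangulated category
and $\sfT=\sfD^\sfc$. In this section the Balmer spectrum $\Spc\sfT$ replaces
$\Spec R$, and localising tensor ideals replace localising subcategories.

\subsection*{Idempotents}
We use the following facts from \cite{Ba,BF}. The sets $\supp C$ with $C\in\sfT$ form a
basis for the Hochster dual topology on $\Spc\sfT$. One has
$\supp(C\otimes D)=\supp C\cap\supp D$ and $\supp C^\vee=\supp C$. The thick tensor
ideals of $\sfT$ are the subcategories $\sfT_\mcU=\{C\mid\supp C\subseteq\mcU\}$ with
$\mcU$ open. The localisation triangle for $\Loc(\sfT_\mcU)$ is obtained by tensoring
with a triangle $e_\mcU\to\one\to f_\mcU\to$, and
\[
e_\mcU\otimes e_\mcV\cong e_{\mcU\cap\mcV},\qquad
f_\mcU\otimes f_\mcV\cong f_{\mcU\cup\mcV}.
\]
As $C\cong C\otimes e_{\supp C}$ for $C\in\sfT$, it follows that
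\begin{equation}\label{eq:tt}
C\otimes e_\mcU\otimes f_\mcV=0\qquad\text{if}\qquad\mcU\cap\supp C\subseteq\mcV.
\end{equation}
For a locally closed set $\mcW=\mcU\setminus\mcU'$ put
$g_\mcW=e_\mcU\otimes f_{\mcU'}$.

\begin{theorem}\label{th:tt}
Let $\fW$ be a family of locally closed subsets of $\Spc\sfT$. The objects $g_\mcW$
with $\mcW\in\fW$ generate $\sfD$ as a localising tensor ideal if and only if
$\Spc\sfT$ is $\fW$-scattered.
\end{theorem}

\begin{proof}
Let $\sfC$ be the ideal they generate, and write $\sfC\cap\sfT=\sfT_\mcV$ with $\mcV$
open. Then $e_\mcV\in\sfC$. Suppose that $\Spc\sfT$ is $\fW$-scattered and
$\mcV\ne\Spc\sfT$. There are $C\in\sfT$ and $\mcW=\mcU\setminus\mcU'$ in $\fW$ with
$\varnothing\ne(\supp C)\setminus\mcV\subseteq\mcW$. By \eqref{eq:tt}, tensoring with
$f_\mcU$ or with $e_{\mcU'}$ annihilates $C\otimes f_\mcV$. So
$C\otimes f_\mcV\cong C\otimes f_\mcV\otimes g_\mcW$ lies in $\sfC$, and then so does
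$C$. This is a contradiction, so $\one\in\sfC$.

Now suppose that $\Spc\sfT$ is not $\fW$-scattered. Choose a non-empty closed set $\mcZ$
in which each $\mcW\cap\mcZ$ is nowhere dense, and let $\mcV$ now denote its complement.
We apply Lemma~\ref{le:obstruction}, which does not involve $R$, to
\[
F=H_{f_\mcV}\qquad\text{and}\qquad
\sfN=\{H_{f_\mcV\otimes g_\mcW\otimes Y}\mid\mcW\in\fW,\ Y\in\sfD\}.
\]
Let $\mcG$ consist of the composites $x_C\colon C^\vee\otimes C\to\one\to f_\mcV$, where
$C\in\sfT$ and $\supp C$ meets $\mcZ$. The morphism $x_C$ is adjoint to the localisation
morphism $C\to C\otimes f_\mcV$, so it is non-zero because $C\notin\sfT_\mcV$. Given $C$
and $\mcW$, choose $D\in\sfT$ such that $\mcZ\cap\supp(C\otimes D)$ is non-empty and
disjoint from $\mcW$. Then $x_{C\otimes D}$ lies in $\mcG$ and factors through $x_C$.
Its source $C'$ satisfies $C'^\vee\otimes f_\mcV\otimes g_\mcW=0$ by \eqref{eq:tt}, so
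$\Hom^*_\sfD(C',f_\mcV\otimes g_\mcW\otimes Y)=0$ for all $Y$.

Thus $F\notin\Loc(\sfN)$. Hence $f_\mcV$ is not in the localising subcategory generated
by the objects $f_\mcV\otimes g_\mcW\otimes Y$, and so $\one\notin\sfC$.
\end{proof}

\subsection*{Consequences}
The \emph{local-to-global principle} of \cite[\S7]{Zou} asks that each $X\in\sfD$ lie in
the localising tensor ideal generated by the objects $X\otimes g_\mcW$, $\mcW\in\fW$,
for every cover $\fW$ of $\Spc\sfT$ by locally closed sets. The spectrum is \emph{weakly
noetherian} if all its points are locally closed, and the principle of \cite{BHS} is
then the same condition for the cover by points. In both cases it suffices to test
$X=\one$. So Theorem~\ref{th:tt} and Lemma~\ref{le:top} give the following; its `if'
parts are the results of W.~Sanders and Zou quoted in the introduction.

\begin{corollary}\label{co:tt}
The category $\sfD$ satisfies the local-to-global principle in the sense of \cite{Zou}
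if and only if $\Spc\sfT$ is weakly scattered in the Hochster dual topology. When
$\Spc\sfT$ is weakly noetherian, the principle in the sense of \cite{BHS} holds if and
only if $\Spc\sfT$ is scattered in that topology. \qed
\end{corollary}

\begin{corollary}
If $\sfD$ is stratified in the sense of \cite{BHS} or \cite{Zou}, then $\Spc\sfT$ is
scattered in the Hochster dual topology.
\end{corollary}

\begin{proof}
The spectrum is weakly noetherian by \cite[Theorem~A]{Zou}. The two notions of
stratification then agree, and they imply the local-to-global principle by
\cite[Theorem~4.1]{BHS}.
\end{proof}

\section{Examples}

We close with three examples that mark the limits of the theory. Throughout, $k$ is a
field.

\subsection*{Categories without a generator}
For \eqref{eq:lg} to hold for all $F$, it is sufficient that $\supp_R\sfT$ be scattered
and necessary that each $\supp_RX$ be scattered. Without a generator, neither condition
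is equivalent to the principle, nor is any other condition on the collection of
supports.

\begin{example}\label{ex:generator}
Let $R=k[x_1,x_2,\dots]$ and $\fp_n=(x_1,\dots,x_n)$. Let $E_n$ be the injective envelope
of the residue field of the noetherian local ring $R_{\fp_n}$. It is an injective
$R$-module which is $\fp_n$-torsion and contains $R/\fp_n$. Extend the surjections
$R/\fp_n\to R/\fp_{n+1}$ to maps $E_n\to E_{n+1}$. Their colimit $E$ is non-zero, and
each $x_i$ acts locally nilpotently on it.

In the derived category of $R$ set $\sfT_n=\Thick(E_1,\dots,E_n)$. Its support lies in
$\Spec R_{\fp_n}$ and so is scattered. Consider the union $\sfT=\bigcup_n\sfT_n$ and the
orthogonal direct sum $\sfT'=\bigoplus_n\sfT_n$. The same subsets of $\Spec R$ occur as
supports of objects in these two categories. Each cohomological functor on $\sfT'$ is a
coproduct of functors in the categories $\Coh\sfT_n$, so it satisfies \eqref{eq:lg} by
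Theorem~\ref{th:main}(1).

On the other hand, \eqref{eq:lg} fails for $F=\colim H_{E_n}$ in $\Coh\sfT$. The
cohomology functor $H^*$ on $\sfT$ is homological, hence flat \cite[Lemma~2.2]{BIK15}. So
$h=-\otimes_\sfT H^*$ is an exact functor on $\Coh\sfT$ preserving filtered colimits, and
$h(F)=E\ne0$. If $\fp\notin\supp_R\sfT$, then $\gam_\fp F=0$. Otherwise
$\fp\subseteq\fp_n$ for some $n$, and $\fp$ is locally closed since $R_\fp$ is
noetherian. Lemmas~\ref{le:point} and \ref{le:monotone} give
$\gam_\fp F\in\Loc(L_{\mcV(x_{n+1})}F)$, while
$h(L_{\mcV(x_{n+1})}F)=E[x_{n+1}^{-1}]=0$. Thus the kernel of $h$ is a localising
subcategory containing every $\gam_\fp F$ but not $F$.
\end{example}

\subsection*{A complex with empty support}
When the principle fails, it can even happen that all local pieces of a non-zero object
vanish.

\begin{example}
Let $R_n=k[x_n,y_n]$, $R_{>m}=k[x_n,y_n\mid n>m]$, and $R=R_{>0}$. Let $M_n$ be the
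\v Cech complex
\[
R_n[x_n^{-1}]\oplus R_n[y_n^{-1}]\lto R_n[(x_ny_n)^{-1}]
\]
in degrees $-1$ and $0$. The class of $u_n=(x_ny_n)^{-1}$ in $H^0(M_n)$ is non-zero and is
annihilated by $x_n$ and $y_n$. Form the complex of $R$-modules
\[
M=\colim_m\,(M_1\otimes_k\cdots\otimes_kM_m\otimes_kR_{>m}),
\]
with transition maps induced by $R_{m+1}\to M_{m+1}$, $1\mapsto u_{m+1}$. By the K\"unneth
formula the classes of $u_1\otimes\cdots\otimes u_m\otimes1$ are non-zero, so
$H^0(M)\ne0$. Each class in $H^*(M)$ has the form $c\otimes1$ at some stage $m$, and is
then annihilated by $x_n$ and $y_n$ for all $n>m$. Also $\kos M{(x_n,y_n)}=0$ for every
$n$, since this holds for $M_n$.

Let $\fp$ be a prime. If it contains some $\fa=(x_n,y_n)$, then
$\bar\gam_{\mcV(\fa)}M=0$. If not, then for every $n$ one of $x_n,y_n$ lies outside $\fp$,
so $M_\fp=0$. Thus every prime lies in a locally closed set $\mcW$ with
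$g_\mcW\otimes M=0$. This says that $M$ has empty support in the sense of \cite{Sa,Zou}, so
the detection property fails for the derived category of $R$.
\end{example}

\subsection*{Localising subcategories}
It is left open in \cite[\S8]{BIK15} whether the assignment
$\sfC\mapsto\{X\mid H_X\in\sfC\}$ is a bijection from the localising subcategories of
$\Coh\sfD^\sfc$ to those of $\sfD$. It need not be surjective. This is why
Theorem~\ref{th:big} requires Lemma~\ref{le:big}.

\begin{example}
Let $N=k[[t]]$, and let $\sfD$ be the derived category of left modules over the von Neumann
regular ring $A=\End_k(N)$. Let $M$ be the colimit of $A\to A\to\cdots$, each map being
right multiplication by $t$. Then $\Hom^*_\sfD(M,N)=0$, because the limit and the first
derived limit of the tower $\cdots\xra{t}N\xra{t}N$ vanish by completeness.

Choose a linear form $\lambda$ on $N$ with $\lambda(t^n)=1$ for all $n\ge0$, and let
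$\varepsilon\in A$ be the idempotent $v\mapsto\lambda(v)1$. Then $N\cong A\varepsilon$ and
$\varepsilon t^n\ne0$ for all $n$, so $\Hom_A(N,M)\cong\varepsilon M\ne0$. As $N$ is simple,
it embeds in $M$. Perfect complexes over $A$ are sums of suspensions of finitely generated
projective modules, so $H_N$ is a subfunctor of $H_M$. Every localising subcategory of
$\Coh\sfD^\sfc$ containing $H_M$ therefore contains $H_N$. But the localising subcategory
$\{X\in\sfD\mid\Hom^*_\sfD(X,N)=0\}$ contains $M$ and not $N$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGS} S.~Balchin, J.~O. G\'omez, and G.~Stevenson, \emph{The importance of being
isolated}, arXiv:2605.19617.

\bibitem{Ba} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated
categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope
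conjecture}, Proc. London Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem{BHS} T.~Barthel, D.~Heard, and B.~Sanders, \emph{Stratification in tensor
triangular geometry with applications to spectral Mackey functors}, Camb. J. Math.
\textbf{11} (2023), 829--915.

\bibitem{Be} N.~Bellumat, \emph{The local-to-global principle via topological properties of
the tensor triangular support}, arXiv:2404.08422.

\bibitem{BIK08} D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Local cohomology and support
for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008),
573--619.

\bibitem{BIK11} D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying triangulated
categories}, J. Topology \textbf{4} (2011), 641--666.

\bibitem{BIK15} D.~Benson, S.~B. Iyengar, and H.~Krause, \emph{A local-global principle for
small triangulated categories}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015),
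451--476; arXiv:1305.1668.

\bibitem{Ho} M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer.
Math. Soc. \textbf{142} (1969), 43--60.

\bibitem{Kr} H.~Krause, \emph{Localization theory for triangulated categories}, in:
Triangulated categories, London Math. Soc. Lecture Note Ser. \textbf{375} (2010), 161--235.

\bibitem{MSS} F.~Muro, S.~Schwede, and N.~Strickland, \emph{Triangulated categories without
models}, Invent. Math. \textbf{170} (2007), 231--241.

\bibitem{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992),
519--532.

\bibitem{Sa} W.~T. Sanders, \emph{Support and vanishing for non-Noetherian rings and tensor
triangulated categories}, arXiv:1710.10199.

\bibitem{St13} G.~Stevenson, \emph{Support theory via actions of tensor triangulated
categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.

\bibitem{St14} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology
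Homotopy Appl. \textbf{16} (2014), no.~2, 45--64.

\bibitem{St17} G.~Stevenson, \emph{The local-to-global principle for triangulated categories
via dimension functions}, J. Algebra \textbf{473} (2017), 406--429.

\bibitem{Zou} C.~Zou, \emph{Support theories for non-Noetherian tensor triangulated
categories}, arXiv:2312.08596.

\end{thebibliography}

\end{document}
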